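# Hierarchy of piecewise non-linear maps: the exact threshold for non-ergodic behavior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider interval maps that switch, according to position, between the members $\alpha_1,\dots,\alpha_r$ of the trigonometric family of degree $N$. Coexistence of chaos with a stable fixed point is shown to be governed by the number $\kappa=N(\alpha_1+\dots+\alpha_r)$. If $\kappa<1$, almost every orbit tends to the fixed point under every switching rule. For almost all parameters with $\kappa>1$, some Borel rule gives coexistence, even if no member is chaotic by itself. At $\kappa=1$ we find a hierarchy of non-ergodic maps with finitely many pieces, explicit invariant densities and explicit Kolmogorov–Sinai entropies. For $r=2$ there is only one such critical example: its degree is two and its parameters are given by the plastic number. When one member is chaotic, any number of chaotic components can be realized.

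**PACS numbers:** 05.45.-a, 05.45.Ac

## 1. Introduction

A dynamical system behaves ergodically when its time averages are the same for almost all initial states. The simplest failure of this property is the coexistence of a stable equilibrium with a chaotic set of positive volume. Models in which one can decide exactly when this happens are rare.

The trigonometric maps of [2] and their elliptic analogues [3] are natural candidates. The trigonometric maps have explicit invariant densities and Lyapunov exponents, which have also been studied in the equivalent setting of generalized Boole transformations [4]. Jafarizadeh, Foroutan and Behnia [1] proposed gluing a chaotic member of such a family to a member with a stable fixed point. They argued from four examples that the result is non-ergodic, and raised the question of which conditions produce non-ergodicity.

Switching can change the character of a dynamics. This is the dynamical Parrondo effect [5], and the recent survey [6] lists among its open questions that of when the effect is impossible. Góra, Li, Boyarsky and Proppe [7] obtained an absolutely continuous invariant measure by position-dependent random switching between two maps with singular attracting measures. We know of no sharp threshold over all switching rules for the families of [1].

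This paper has two goals. The first is to find that threshold, for every degree and any number of members. It is $N\sum\alpha_i=1$, which lies inside the region where every member on its own sends almost all orbits to the fixed point. The second is to construct, and for two members to classify, the non-ergodic piecewise maps lying exactly on the threshold.

Section 2 defines the maps. Section 3 constructs invariant measures, and Section 4 treats the Kolmogorov–Sinai (KS) entropy and Lyapunov exponents. Section 5 contains the main theorem, and Section 6 discusses it. The two longer proofs are in the appendices.

## 2. Piecewise non-linear maps

### 2.1 Trigonometric families

For $N\ge2$ and $\alpha>0$ let
$$\phi_N(x,\alpha)=\frac{\alpha^2s}{1+(\alpha^2-1)s},\qquad s=\sin^2(N\arcsin\sqrt x),\quad x\in[0,1].$$
This is the family $\phi_N^{(2)}$ of [1]. The other family is $\phi_N^{(1)}(x,\alpha)=1-\phi_N(1-x,1/\alpha)$, so it needs no separate treatment. The fixed point $0$ has multiplier $N^2\alpha^2$.

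Fix $\alpha_1>\dots>\alpha_r>0$ with $r\geq2$ and $\alpha_r<1/N$, and put
$$\kappa_i=N\alpha_i,\qquad \kappa=\kappa_1+\dots+\kappa_r.$$
A *switching map* is a map $T(x)=\phi_N(x,\alpha_{i(x)})$, where the rule $i(x)$ is Borel. It is *piecewise* if $[0,1]$ splits into finitely many intervals on which the rule is constant. We say that $T$ shows *coexistence* if the invariant set $\{x:T^nx\to0\}$ has Lebesgue measure strictly between $0$ and $1$. Lebesgue measure is written $|\cdot|$.

Substitute $x=1/(1+y^2)$ and $y=\cot\theta$. The members become
$$F_i=B/\kappa_i,\qquad B(\cot\theta)=N\cot N\theta .$$
The map $T$ lifts to an odd map of the line, again called $T$, and the fixed point moves to $\infty$. For $N=2$ we have $B(y)=y-1/y$.

The function $B$ is odd and rational of degree $N$, with $B(y)=y+O(1/y)$. It has $N$ increasing inverse branches $g_j:\mathbb R\to\mathbb R$. The roots of $B(y)=u$ sum to $u$, which gives Boole's classical identity
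$$\sum_jg_j'=1,\qquad |F_i^{-1}E|=\kappa_i|E|.\tag{1}$$
Differentiation gives
$$\frac{B(y)}{yB'(y)}=\frac{\sin2N\theta}{N\sin2\theta}.\tag{2}$$
Since $u\cot u$ decreases on $(0,\pi)$, the right side decreases strictly from $1$ to $0$ on $0<\theta<\pi/2N$. Thus for $y>\cot(\pi/2N)$ the map $B$ expands logarithmic length, and $B(y)/y$ increases from $0$ to $1$.

Let $p_i$ be the point of this half-line where $B(y)/y=\kappa_i$, with $p_i=\infty$ if $\kappa_i\ge1$. On the half-line, $F_i(y)<y$ below $p_i$ and $F_i(y)>y$ above it.

Suppose now that $\kappa_1<1$, and let $I=[-p_1,p_1]$. An orbit that leaves $I$ tends to $\infty$, whichever members are applied. The maps
$$f_a(y)=g_j(\kappa_iy),\qquad a=(i,j),$$
are analytic contractions of $I$ into itself. For a word $w$ of length $n$ write $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. By (1),
$$\sum_{|w|=n}f_w'(y)=\kappa^n.\tag{3}$$
The points that can be kept in $I$ forever form the set
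$$K=\bigcap_n\bigcup_{|w|=n}f_w(I).$$
It is the unique non-empty compact set with $K=\bigcup_iF_i^{-1}K$, and $K=-K$. The rule "take the least $i$ with $F_i(y)\in K$, if there is one" keeps $K$ invariant. Therefore, when $\kappa_1<1$,
$$\text{some switching map shows coexistence}\iff|K|>0.\tag{4}$$
The motion on $K$ is chaotic, since $F_i'>1/\kappa_1>1$.

### 2.2 Elliptic families

The sn family of modulus $k\in[0,1)$ is obtained by taking $s=\mathrm{sn}^2(N\,\mathrm{sn}^{-1}\sqrt x)$. The cn family is its reflection, as above. The same substitution gives $F_i=B_k/\kappa_i$, where $B_k(\mathrm{cs}\,u)=N\,\mathrm{cs}(Nu)$. The Laurent series of $\mathrm{cs}$ yields
$$B_k(y)=y-\frac{(N^2-1)(2-k^2)}{6y}+O(y^{-3}).\tag{5}$$
Hence, for large $y$, the map $B_k$ expands logarithmic length and $B_k(y)/y$ increases to $1$.

## 3. Invariant measure

We begin with an exactly solvable hierarchy. For $r\ge2$ let $z>1$ solve
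$$z^r+z^{-r}=z+1.\tag{6}$$
There is exactly one such root, because $2\cosh r\ell-e^\ell-1$ is convex and unbounded for $\ell\ge0$ and vanishes at $0$ with slope $-1$. Put $c_\pm=z^{(r\pm1)/2}$.

**Theorem 1.** *Let $N=2$ and $\kappa_i=(1-z^{-r-1})z^{1-i}$ for $1\le i\le r$. Then $\kappa=1$ and $K=K_+\cup(-K_+)$, where*
$$K_+=[1/c_+,\,1/c_-]\cup[c_-,\,c_+].$$
*Any piecewise map that uses $\alpha_i$ where $B(y)\in\kappa_iK$ shows coexistence. It has the ergodic invariant probability measure*
$$d\mu=\frac{dx}{2|K_+|\,x^{3/2}(1-x)^{1/2}}\tag{7}$$
*on the two $x$-intervals corresponding to $K_+$. Every orbit starting outside these intervals tends to $0$.*

*Proof.* The sets $\kappa_iK_+$ tile the interval
$$W_+=\kappa_1\,[z^{-(3r-1)/2},\,z^{(r+1)/2}].$$
The function $|B(y)|=|y-1/y|$ maps each component of $K_+$ bijectively onto $[c_--1/c_-,\ c_+-1/c_+]$. This interval equals $W_+$. The right endpoints agree by the definition of $\kappa_1$. The left endpoints agree if $z^{3r}+1=z^{2r+1}+z^{r+1}$, which follows on multiplying (6) by $z^r(z^r+1)$.

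Thus $K_+\cup(-K_+)$ satisfies the equation that characterizes $K$, and the sets $F_i^{-1}K$ meet only at endpoints. By (1), $|K|=\kappa|K|$, so $\kappa=1$. For $E\subset K$ we also get $|T^{-1}E|=\sum\kappa_i|E|=|E|$. So Lebesgue measure on $K$ is invariant, and in the variable $x$ it normalizes to (7).

The induced map on $K_+$ is an expanding Markov map, and each component covers both components. It is therefore ergodic by the folklore theorem [10]. ∎

For $r=2$, equation (6) reduces to $z^3=z+1$. Its real root $z=1.3247\ldots$ is the plastic number, and
$$\alpha_1=\frac1{2z^2},\qquad\alpha_2=\frac1{2z^3}.\tag{8}$$

The next result covers the regime proposed in [1].

**Theorem 2.** *Let $N\ge2$.*

1. *If $\kappa_1p_r\le\kappa_rp_1$, some piecewise map shows coexistence and has an absolutely continuous invariant probability measure.*
2. *If $\kappa_1\ge1$, then for every $m\ge1$ some piecewise map shows coexistence and has exactly $m$ ergodic absolutely continuous invariant probability measures. Almost every orbit is distributed according to one of them or tends to $0$.*
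3. *If $\kappa_1\ge1$, then for the elliptic families of any modulus $k\in[0,1)$ there is a piecewise map with coexistence and at least $m$ such measures.*

*Proof.* Choose a finite $v$ with $\kappa_1p_r\le v\le\kappa_rp_1$, and put $J=[v/\kappa_1,v/\kappa_r]\subset[p_r,p_1]$. Use $F_1$ where $|y|\in J$ and $|B(y)|\ge v$. Use $F_r$ everywhere else. For $y\in J$,
$$B(y)<v\ \Rightarrow\ y\le F_r(y)<v/\kappa_r,\qquad B(y)\ge v\ \Rightarrow\ v/\kappa_1\le F_1(y)\le y .$$
So $J$ is invariant. On $J$ the map has one discontinuity and expands logarithmic length uniformly. By [8, 9] it has a unique absolutely continuous invariant probability measure, which describes almost every orbit in $J$. All sufficiently large $y$ tend to $\infty$. This proves the first part.

If $\kappa_1\ge1$, then $v$ can be arbitrarily large, so we can use $m$ disjoint intervals $J$ at once. An orbit that never enters them or their mirror images is an orbit of $F_r$. By (3) applied to $F_r$ alone, almost all such orbits tend to $\infty$. This proves the second part. By (5), the same intervals are invariant for the elliptic maps when $v$ is large, which proves the third. ∎

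## 4. Kolmogorov–Sinai entropy and Lyapunov exponents

We write $h$ for the KS-entropy and $\lambda$ for the Lyapunov exponent, computed in the variable $y$.

In Theorem 1 the member $\alpha_i$ is used with probability $\kappa_i$, and there $T'=(1+y^{-2})/\kappa_i$. Rokhlin's formula gives
$$h=\lambda=-\sum_i\kappa_i\ln\kappa_i+\frac{G(c_+)-G(c_-)+G(1/c_-)-G(1/c_+)}{c_+-c_-+1/c_--1/c_+},\tag{9}$$
where $G(y)=y\ln(1+y^{-2})+2\arctan y$ is a primitive of $\ln(1+y^{-2})$.

Below the threshold the two quantities differ by a definite amount.

**Proposition 3.** *If $\kappa<1$, every invariant probability measure of a switching map that has no atom at $x=0$ satisfies $\lambda-h\ge\ln(1/\kappa)$.*

*Proof.* By recurrence the measure is carried by $K$. Its even lift to the line has the same entropy. Code each orbit by the members and branches that it uses. The coding is injective because the $f_a$ contract, so it preserves entropy. The variational principle, bounded distortion and (3) give
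$$h-\lambda\le\lim_{n\to\infty}\frac1n\ln\sum_{|w|=n}\sup_If_w'=\ln\kappa.\qquad∎$$

This is the analogue, for switching maps, of the relation between $\lambda-h$ and the escape rate from a repeller [11].

## 5. Ergodicity and non-ergodicity

If almost every orbit tends to $0$, time averages of continuous functions are almost everywhere constant. In all our examples of coexistence, the time average of $x$ vanishes on one set of positive measure and stays bounded away from zero on another. These maps are therefore non-ergodic.

**Theorem 4 (main result).** *Consider the trigonometric family of any degree $N\ge2$, with $\alpha_1>\dots>\alpha_r$ and $\alpha_r<1/N$.*

**(a)** *If $\kappa<1$, almost every orbit of every switching map tends to $0$.*

**(b)** *If $\kappa=1$ and $r=2$, a piecewise map with coexistence exists if and only if $N=2$ and the parameters are those in (8). On $K$ it agrees almost everywhere with the map of Theorem 1.*

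**(c)** *Fix $\alpha_1,\dots,\alpha_{r-1}$. For almost every $\alpha_r$ with $\kappa>1$, some switching map shows coexistence. If $\kappa_1\ge1$, there are no exceptional values and the map can be taken piecewise.*

**(d)** *For all parameters with $\kappa_1<1$, the set $K$ has Hausdorff dimension one if and only if $\kappa\ge1$.*

*Proof.* If $\kappa<1$, then by (3) the points that can be kept in $I$ for $n$ steps have measure at most $2p_1\kappa^n$. This proves (a), even for rules that depend on time or on the whole past. Part (b) is proved in Appendix A. The case $\kappa_1\ge1$ of (c) is Theorem 2. The rest of (c), and (d), are proved in Appendix B. ∎

## 6. Results and discussion

For $N=2$ and $\kappa_i<1$ we have $p_i=(1-\kappa_i)^{-1/2}$. With two members the results then read as follows.

| Parameters | Coexistence |
|---|---|
| $\kappa_1+\kappa_2<1$ | impossible for every rule |
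| $\kappa_1+\kappa_2=1$ | with finitely many pieces, only for (8) |
| $\kappa_1+\kappa_2>1$ | possible for almost every pair |
| $\kappa_1<1$ and $\kappa_1^2+\kappa_1\kappa_2+\kappa_2^2\ge\kappa_1+\kappa_2$ | possible with finitely many pieces |
| $\kappa_1\ge1>\kappa_2$ | possible with any number of chaotic components |

The three trigonometric parameter pairs of [1] satisfy $\kappa_1\ge1>\kappa_2$, so Theorem 2 applies to them. The elliptic pair of [1] has a neutral fixed point and lies outside our assumptions.

Our proofs do not use the arguments of [1], which need two corrections.

- The domains assigned there to the two members overlap, so they do not define a single map. The values $0.696$ and $0.6$, reported as invariant measures, are the lengths of $[0.152,0.848]$ and $[0.2,0.8]$. Neither interval is invariant, since every member of degree two sends $1/2$ to an endpoint of $[0,1]$.
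- The inequality $h<\lambda$ does not detect coexistence. It holds in Proposition 3, where coexistence is impossible, while the non-ergodic maps of Theorem 1 have $h=\lambda$ on their chaotic component.

Theorem 4 has limits. Near the threshold, the rule in (c) may have infinitely many pieces, and we do not prove that it has an invariant density. We also do not know whether the exceptional set in (c) is empty, or whether (b) extends to Borel rules.

## 7. Conclusion

For the trigonometric hierarchy, non-ergodic behavior sets in at $N\sum\alpha_i=1$ and does not require a chaotic member. The threshold is attained by a hierarchy of piecewise maps with density (7) and entropy (9). With two members, the plastic pair is the only critical piecewise example in any degree.

## Appendix A. The critical line

We prove the necessity in Theorem 4(b). Let $\kappa_1+\kappa_2=1$, and let $T$ be piecewise and show coexistence.

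**Reduction to a tiling.** Let $A$ be the set of points whose orbit stays in $I$. Then $|A|>0$ and $A\subset F_1^{-1}A\cup F_2^{-1}A$. By (1), the measures of these two sets add up to $|A|$. So they partition $A$ up to null sets, and $T=F_i$ almost everywhere on $F_i^{-1}A$. As in Theorem 1, $1_A$ is an invariant density.

Redefine $T$ on the finitely many subintervals of $I$ that it maps out of $I$, so that it becomes a piecewise $C^2$ expanding map of $I$. Every invariant density of such a map has bounded variation [8]. So $A$ agrees, up to a null set, with a finite union of non-degenerate closed intervals. This union satisfies the equation for $K$ exactly, and hence equals $K$. We have obtained
$$K=B^{-1}W,\qquad W=\kappa_1K\cup\kappa_2K,\qquad|\kappa_1K\cap\kappa_2K|=0,$$
and the rule on $K$ is determined almost everywhere.

If $N$ is odd, then $B(0)=0$, so $0\in K$. By symmetry $K$ contains a neighborhood of $0$, contradicting the last equation. So $N$ is even. Then $0$ is a pole of $B$, and $B(1/y)=-B(y)$.

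**Logarithmic coordinates.** Let $S$ and $V$ be the logarithms of the positive parts of $K$ and $W$. Put $\Delta=\ln(\kappa_1/\kappa_2)$ and $S'=S+\ln\kappa_1$. Then $S'$ and $S'-\Delta$ tile $V$. Since $S=-S$, the set $V$ is symmetric about its midpoint.

The set $S$ consists of $N$ disjoint copies $\psi_1(V),\dots,\psi_N(V)$, listed from the right, where the $\psi_j$ are the inverse branches of $s\mapsto\ln|B(e^s)|$. By (2),
$$0<\psi_1'<1,\qquad\psi_1'\text{ is strictly increasing}.\tag{A1}$$
The second branch corresponds to replacing $\theta$ by $\pi/N-\theta$ in (2). Hence
$$|\psi_2'|<\psi_1'\quad\text{if }N\ge4.\tag{A2}$$

Starting from the right, let $L_1,\dots,L_m$ be the lengths of the components of $V$, and let $\Gamma_1,\dots,\Gamma_{m-1}$ be the lengths of its gaps. Define $\ell_j$ and $\gamma_j$ in the same way for $S$. By (A1),
$$\ell_j<L_j\quad(j\le m),\qquad\gamma_j<\Gamma_j\quad(j<m).\tag{A3}$$

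The tiling forces $\ell_j\le\Delta$. If $\ell_1<\Delta$, the first component of $S'$ would be a component of $V$, contrary to (A3). Thus $\ell_1=\Delta$, and the tiling then gives $\gamma_1\ge\Delta$.

Call a component $C$ of $V$ *isolated* if all adjacent gaps are longer than $\Delta$. Such a component is tiled by $S'\cap C$ and $(S'\cap C)-\Delta$. Working from its right end, we see that it consists of an even number of intervals of length $\Delta$, belonging alternately to $S'$ and $S'-\Delta$. So each component of $S'$ in $C$ has length $\Delta$, and any gap of $S'$ following it has length at least $\Delta$.

**The set $V$ is an interval.** Suppose $m\ge2$. Since $\Gamma_1>\gamma_1\ge\Delta$, the first component is isolated. It contains at least two components of $S'$, since otherwise $\gamma_1=\Delta+\Gamma_1$, contrary to (A3).

Assume that $\Gamma_1,\dots,\Gamma_j>\Delta$ and $j+1<m$. The first $j$ components of $V$ are then isolated and contain at least $j+1$ components of $S'$. Hence $\Gamma_{j+1}>\gamma_{j+1}\ge\Delta$. By induction all components of $V$ are isolated, and so every $\ell_j$ equals $\Delta$.

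But $L_m=L_1$ by symmetry, so (A1) gives $\ell_m<\ell_1$. This contradiction shows that $m=1$.

**The parameters.** The set $S$ now consists of $N$ intervals of length $\Delta$, separated by gaps of length $\Delta$. By (A2), $N=2$. With $z=e^\Delta$, symmetry gives $p_1=\max K=z^{3/2}$. Therefore $\kappa_1=1-p_1^{-2}=1-z^{-3}$. It follows that $\kappa_2=z^{-3}$ and $\kappa_1=z\kappa_2=z^{-2}$. So $z^3=z+1$, which is (8). ∎

## Appendix B. Above the threshold

Throughout this appendix $\kappa_1<1$. The classical way to prove $|K|>0$ uses transversality in a parameter [16, 17], which we cannot verify for the full system. Instead we use entropy to find a large transversal subsystem near almost every parameter.

### B.1 Separation and dimension

We use two theorems on finite systems of analytic contractions of an interval, with non-vanishing derivatives and no common fixed point.

**Bárány–Kolossváry–Troscheit [12].** For a finite word $\mathbf a=a_1\dots a_n$, let $P_{\mathbf a}=\Psi''/\Psi'$ with $\Psi=f_{a_n}\circ\dots\circ f_{a_1}$. For an infinite word take the limit. Suppose that $P_{\mathbf a}\not\equiv P_{\mathbf b}$ for all distinct words of equal length, finite or infinite. Then the system is *exponentially separated*: for some $c>0$, $\sup_I|f_w-f_{w'}|\ge c^n$ for all $n$ and all distinct words $w,w'$ of length $n$.

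**Rapaport [13].** For an exponentially separated system, the self-conformal measure with positive weights of entropy $H$ and Lyapunov exponent $\chi$ has exact dimension $\min(1,H/\chi)$. Also $\dim_HK=\min(1,s)$, where $s$ is the zero of the strictly decreasing function $s\mapsto\lim\frac1n\ln\sum_{|w|=n}\sup|f_w'|^s$.

By (3), this function equals $\ln\kappa$ at $s=1$. Theorem 4(d) therefore follows from the next lemma.

**Lemma B1.** *The system $\{f_a\}$ is exponentially separated.*

*Proof.* Let $\Omega_c=\mathbb C\setminus\{\mathrm i\tau:\tau\in\mathbb R,\ |\tau|\ge c\}$. In the coordinate $\zeta=(y-\mathrm i)/(y+\mathrm i)$, the map $B/N$ is $\zeta\mapsto\zeta^N$, and $\Omega_1$ is the complement of $[0,\infty]$. So for $a=(i,j)$, the map $f_a$ extends univalently to $\Omega_{1/\alpha_i}$ and takes values in $\Omega_1$. As $y\to\mathrm i/\alpha_i$, we have $f_a(y)\to\mathrm i$ and $f_a'(y)\to\infty$.

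Let $\Psi_{\mathbf a}$ be $f_{a_n}\circ\dots\circ f_{a_1}$, normalized affinely so that $\Psi_{\mathbf a}(0)=0$ and $\Psi_{\mathbf a}'(0)=1$. It is univalent on $\Omega_{1/\alpha_i}$, where $a_1=(i,j)$. By the theorems of Koebe, Vitali and Hurwitz, the same holds for the limit along an infinite word.

Write $\sim$ for equality up to an affine map applied on the left. Then $\Psi_{a\mathbf a}\sim\Psi_{\mathbf a}\circ f_a$. Since $\Psi_{\mathbf a}$ is univalent near $\mathrm i$,
$$\Psi_{a\mathbf a}'(y)\to\infty\quad\text{as }y\to\mathrm i/\alpha_i,\qquad a=(i,j).\tag{B1}$$

Suppose two distinct words of equal length have the same function $P$. Cancelling common initial letters gives $\Psi_{a\mathbf a}\sim\Psi_{b\mathbf b}$ with $a\ne b$. By (B1), the letters $a$ and $b$ have the same index $i$. So $f_b=R\circ f_a$, where $R$ multiplies $\zeta$ by a non-trivial $N$th root of unity. It follows that $\Psi_{\mathbf a}\sim\Psi_{\mathbf b}\circ R$ near $\mathrm i$.

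If $\mathbf a$ and $\mathbf b$ are empty, this makes $R$ affine, which is false because $R(\infty)\ne\infty$. Otherwise, continue the relation up the imaginary axis from $\mathrm i$ to the singular point of $\Psi_{\mathbf a}$ given by (B1). The rotation $R$ carries this closed segment into the upper half-plane and away from the slits. So $\Psi_{\mathbf b}\circ R$ is regular along it, a contradiction. ∎

### B.2 Entropy of derivatives in the parameter

Fix $\kappa_1,\dots,\kappa_{r-1}$, and let $t=\kappa_r$ vary in $(0,\kappa_{r-1})$. Take $t_0$ with $\kappa>1$. Give the words of a large length $n_0$ the weights $f_w'(0)/\kappa^{n_0}$, evaluated at $t_0$. These sum to one by (3). By bounded distortion, their entropy and Lyapunov exponent satisfy
$$H-\chi(t_0)=n_0\ln\kappa+O(1)>0 .$$
Keep the weights fixed, and from now on treat these words as letters. Then $H>\chi(t)$ on an open interval $U\ni t_0$. By (4), it suffices to prove that $|K|>0$ for almost every $t\in U$.

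Let $\omega$ be a sequence of independent letters with these weights. Let $\sigma$ be the shift, $X_n=\omega_1\dots\omega_n$ and $\pi_t\omega=\lim f_{X_n}(0)$. The maps contract uniformly on complex neighborhoods. So $\pi_t\omega$ is analytic in $t$, and its derivatives are locally bounded, uniformly in $\omega$. Put
$$J_t^d=(\pi_t,\partial_t\pi_t,\dots,\partial_t^d\pi_t),\qquad\eta_d(t)=H(\omega_1\mid J_t^d),\qquad D_d=\frac{H-\eta_d}{\chi}.$$
Let $[J]_\delta$ denote the cube of the $\delta$-mesh that contains $J$.

The next lemma is a form of the Feng–Hu projection entropy formula [14]. We include a proof.

**Lemma B2.** *Fix $t$ and $d$, and let $\delta_n=e^{-n\chi}$. Then*
$$H(X_n\mid J^d)=n\eta_d,\qquad H(X_n\mid[J^d]_{\delta_n})=n\eta_d+o(n),$$
$$H([J^d]_\delta)=(D_d+o(1))\ln(1/\delta)\quad\text{as }\delta\to0.$$

*Proof.* Let $w$ have length $n$, and put $\rho_w=f_w'(0)$. We can write
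$$\pi_t(w\omega)-\pi_t(w\tau)=e^{u(t)}(\pi_t\omega-\pi_t\tau),$$
where $u$ is a sum of $n$ logarithms of divided differences of the maps. Each derivative of $u$ is $O(n)$, and $e^u\asymp\rho_w$. By Leibniz' rule,
$$C^{-1}n^{-d}\rho_w|J^d\omega-J^d\tau|\le|J^d(w\omega)-J^d(w\tau)|\le Cn^d\rho_w|J^d\omega-J^d\tau|.\tag{B2}$$
So, given $X_l$, the vectors $J^d\omega$ and $J^d\sigma^l\omega$ determine each other. Independence gives $H(\omega_{l+1}\mid X_l,J^d)=\eta_d$. Summing over $l$ proves the first formula and the lower bound in the second.

For the upper bound, fix $\varepsilon>0$. By approximating the conditional probabilities, choose a continuous, strictly positive probability kernel $Q$ with $\mathbb E[-\ln Q(\omega_1\mid J^d)]\le\eta_d+\varepsilon$. The ergodic theorem gives $-\frac1n\ln\rho_{X_n}\to\chi$, almost surely and boundedly.

By (B2), the pair $(X_l,[J^d]_{\delta_n})$ locates $J^d\sigma^l\omega$ to within $o(1)$ with probability $1-o(1)$, uniformly for $l\le(1-\varepsilon)n$. Evaluate $Q$ at this approximate location. Gibbs' inequality then gives
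$$H(\omega_{l+1}\mid X_l,[J^d]_{\delta_n})\le\eta_d+\varepsilon+o(1).$$
The remaining letters contribute at most $(\varepsilon n+1)H$. This proves the second formula.

Finally, (B2) gives $H([J^d]_{\delta_n}\mid X_n)=o(n)$. Together with $H(X_n)=nH$ and the second formula, this gives the third. ∎

Higher derivatives in a parameter were used by Hochman [15] to obtain separation. Here they show that the first derivative carries information which the position does not.

**Lemma B3.** *For almost every $t\in U$, we have $D_1(t)>1$.*

*Proof.* By Lemmas B1 and B2 and Rapaport's theorem, $D_0=\min(1,H/\chi)$ for every $t$. On $U$, therefore, $D_0=1$ and $\eta_0>0$.

As $t\to0$ we have $\chi(t)\to\infty$, so $\eta_0(t_*)=0$ for some small $t_*$. The Taylor series of $\pi_t\omega$ at any $t$ determines $\pi_{t_*}\omega$, and hence almost surely determines $\omega_1$. Martingale convergence gives
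$$\eta_d(t)\to0\quad\text{as }d\to\infty,\text{ for every }t.\tag{B3}$$

Let $E=\{t\in U:\eta_1=\eta_0\}$, a Borel set by Lemma B2. We must show that $|E|=0$. By (B3), it suffices to prove that $\eta_d=\eta_0$ almost everywhere on $E$, for every $d$.

Assume this for some $d\ge1$, and put $\delta=4^{-k}$. By Lemma B2,
$$H([J_t^d]_\delta\mid[J_t^0]_\delta)=o(k)\tag{B4}$$
for almost every $t\in E$. By Egorov's theorem this holds uniformly on a subset $E'$ of nearly full measure. Let $t\in E'$ be a density point. For large $k$ choose $t'\in E'$ with $2^{-k}\le t'-t\le2^{1-k}$, and consider the chain
$$[J_t^0]_\delta,\qquad[J_t^d]_\delta,\qquad[J_{t'}^0]_\delta,\qquad[J_{t'}^d]_\delta .$$
Each term has conditional entropy $o(k)$ given the preceding one. For the first and last steps this is (B4). For the middle step it follows from
$$\pi_{t'}=\pi_t+(t'-t)\,\partial_t\pi_t+O(\delta).$$

The difference quotient of the $d$th derivatives at $t$ and $t'$ determines $\partial_t^{d+1}\pi_t$ to within $O(2^{-k})$. Hence $Z=[J_t^{d+1}]_{2^{-k}}$ satisfies $H(Z\mid J_t^0)=o(k)$. Choose $n$ with $e^{-n\chi}\asymp2^{-k}$. By Lemma B2,
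$$n\eta_0=H(X_n\mid J_t^0)\le H(Z\mid J_t^0)+H(X_n\mid Z)=n\eta_{d+1}+o(n).$$
Since always $\eta_{d+1}\le\eta_0$, we get $\eta_{d+1}(t)=\eta_0(t)$. This completes the induction. ∎

### B.3 Positive measure

Fix $t_1\in U$ with $D_1>1$, and choose $\varepsilon>0$ with $D_1(\chi-\varepsilon)>\chi+\varepsilon$. Consider the words of length $n$ with
$$e^{-n(\chi+\varepsilon)}\le\rho_w\le e^{-n(\chi-\varepsilon)}.$$
Their total probability tends to one. By (B2), each compact planar set $Y_w=\{J_{t_1}^1(w\omega):\omega\}$ has diameter at most $\delta=Cne^{-n(\chi-\varepsilon)}$.

If these sets together meet $M$ squares of the $\delta$-mesh, then $H([J^1]_\delta)\le\ln M+o(n)$. So $M\ge\delta^{-D_1+o(1)}$ by Lemma B2. Select a fixed proportion of the squares, at mutual distance greater than $2\delta$, and one word for each. This gives a set $\mathcal W$ of at least $\delta^{-D_1+o(1)}$ words whose sets $Y_w$ are pairwise disjoint.

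Fix a large $n$. By compactness and continuity, there is an open interval $U_1\ni t_1$ with two properties.

1. The number $\rho=\inf\{f_w'(y):w\in\mathcal W,\ y\in I,\ t\in U_1\}$ satisfies $\rho\,\#\mathcal W>1$.
2. There is $c>0$ such that, whenever $\omega,\tau\in\mathcal W^{\mathbb N}$ begin with different words, $\Theta(t)=\pi_t\omega-\pi_t\tau$ satisfies $|\Theta|+|\Theta'|\ge c$ on $U_1$.

Since $\Theta''$ is uniformly bounded, the second property gives $|\{t\in U_1:|\Theta(t)|\le s\}|\le Cs$ for all $s>0$.

We finish with the argument of Peres and Solomyak [16]. Let $\nu_t$ be the image under $\pi_t$ of the uniform Bernoulli measure on $\mathcal W^{\mathbb N}$. It is carried by $K$. Two independent sequences share exactly $m$ initial words with probability at most $(\#\mathcal W)^{-m}$. The shared words multiply the distance between the coded points by at least $\rho^m$. Hence
$$\int_{U_1}\!\int\frac{\nu_t([y-s,y+s])}{s}\,d\nu_t(y)\,dt\le C\sum_{m\ge0}(\rho\,\#\mathcal W)^{-m}<\infty,$$
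uniformly in $s$. By Fatou's lemma, for almost every $t\in U_1$ the lower density of $\nu_t$ is finite $\nu_t$-almost everywhere. Such a measure is absolutely continuous [18, Theorem 2.12], so $|K|>0$.

By Lemma B3, countably many intervals $U_1$ cover almost all of $U$. This proves Theorem 4(c). ∎

## References

[1] M. A. Jafarizadeh, M. Foroutan and S. Behnia, *Hierarchy of piecewise non-linear maps with non-ergodicity behavior*, arXiv:nlin/0409054.

[2] M. A. Jafarizadeh, S. Behnia, S. Khorram and H. Naghshara, *Hierarchy of chaotic maps with an invariant measure*, arXiv:nlin/0003036.

[3] M. A. Jafarizadeh and S. Behnia, *Hierarchy of one and many-parameter families of elliptic chaotic maps of cn and sn types*, arXiv:nlin/0208024.

[4] K. Umeno and K. Okubo, *Exact Lyapunov exponents of the generalized Boole transformations*, arXiv:1510.08569; K. Okubo and K. Umeno, *Infinite ergodicity that preserves the Lebesgue measure*, arXiv:2009.02996.

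[5] J. Almeida, D. Peralta-Salas and M. Romera, *Can two chaotic systems give rise to order?*, arXiv:nlin/0406010.

[6] M. A. Pires, E. P. Pinto, J. S. Cánovas and S. M. Duarte Queirós, *Chaos and Parrondo's paradox: an overview*, arXiv:2602.08135.

[7] P. Góra, Z. Li, A. Boyarsky and H. Proppe, *Toward a mathematical holographic principle*, arXiv:1404.7455.

[8] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186** (1973) 481.

[9] T.-Y. Li and J. A. Yorke, Trans. Amer. Math. Soc. **235** (1978) 183.

[10] A. Boyarsky and P. Góra, *Laws of Chaos*, Birkhäuser, 1997.

[11] H. Kantz and P. Grassberger, Physica D **17** (1985) 75.

[12] B. Bárány, I. Kolossváry and S. Troscheit, *On exponential separation of analytic self-conformal sets on the real line*, arXiv:2509.07888.

[13] A. Rapaport, *Dimension of self-conformal measures associated to an exponentially separated analytic IFS on ℝ*, arXiv:2412.16753.

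[14] D.-J. Feng and H. Hu, Comm. Pure Appl. Math. **62** (2009) 1435.

[15] M. Hochman, Ann. of Math. **180** (2014) 773.

[16] Y. Peres and B. Solomyak, Math. Res. Lett. **3** (1996) 231.

[17] K. Simon, B. Solomyak and M. Urbański, Trans. Amer. Math. Soc. **353** (2001) 5145.

[18] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
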